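# Space-filling interfaces of greedy spin-glass ground states above six space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the domain wall created in the Edwards-Anderson Ising spin glass when one boundary condition is switched from periodic to antiperiodic and both ground states are constructed with the greedy algorithm. Simulations in up to six space dimensions have suggested that this wall fills space above six. We prove that it then contains a positive fraction of all bonds, with probability as close to one as desired. Thus $d_{\rm s}=d$, with no logarithmic correction. The result is unconditional for nearest-neighbor couplings in $d\ge 11$, and for couplings of sufficiently large finite range in every $d\ge7$. For nearest-neighbor couplings in $7\le d\le 10$ it assumes the mean-field decay of the critical percolation two-point function. The greedy states are the exact ground states of the highly disordered spin glass, so the result applies to that model without approximation.

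## I. Introduction

Two pictures compete to describe the ordered phase of short-range spin glasses. With replica symmetry breaking [1], large excitations have surfaces that fill space. In the droplet picture [2], their fractal dimension $d_{\rm s}$ is smaller than the space dimension $d$. The domain wall between periodic and antiperiodic ground states is a standard test of this difference.

Wang, Moore, and Katzgraber [3] measured this wall with the strong-disorder renormalization group of Monthus [4] and with the greedy algorithm (GA). They found $d_{\rm s}<d$ for $d\le5$. For the GA in $d=6$ they found $d_{\rm s}=6.0023(22)$ from sizes $L\le14$, and they inferred that interfaces fill space above six dimensions. Simulations of watersheds in random landscapes point the same way [5].

The GA is exact for the highly disordered spin glass of Newman and Stein [6] and Cieplak, Maritan, and Banavar [7]. Its infinite-volume ground states are governed by the trees of the minimal spanning forest. Jackson and Read [8] predicted that there are infinitely many trees above six dimensions. Bai, Gu, and Peres [9] recently proved this, given mean-field behavior of critical percolation. Theirs is the closest earlier work, and we use several of their estimates.

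The number of trees does not determine the domain wall. A bond is in the wall when the loop it closes in the spanning tree winds around the sample an *odd* number of times. Having many trees shows only that such loops are long. For example, the minimum spanning tree of a torus cut open along a hyperplane has the same local limit, but its wall is flat. The purpose of this work is to control the winding. To our knowledge, this gives the first proof that the periodic-antiperiodic wall of a finite-range spin-glass model fills space.

In Sec. II we define the model and state the theorem. Section III relates the GA to invasion percolation. Section IV estimates the effect of resampling a thin set of bonds. The theorem is proved in Sec. V, and its scope is discussed in Sec. VI.

## II. Model and observables

The Hamiltonian is
$$H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j,\qquad S_i=\pm1,$$
on the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^d$ with $V=L^d$ sites. There are $N_b$ bonds, joining sites at $\ell^1$ distance at most $\varrho$. The nearest-neighbor model has $\varrho=1$. The couplings are independent and identically distributed with a continuous law, for example Gaussian.

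The GA satisfies bonds in order of decreasing $|J_e|$, skipping any bond that closes a loop. Only the ranking matters, so we replace $|J_e|$ by a label $U_e$, uniform on $[0,1]$, with small labels for strong bonds. The bonds that the GA selects form the minimum spanning tree (MST) of the labels.

Let $S^{\pi}$ and $S^{\bar\pi}$ be the GA states before and after reversing the couplings across a hyperplane normal to $e_1$. Call a function $\sigma$ on $\mathbb Z^d$ *twisted* if
$$\sigma(x+Le_1)=-\sigma(x),\qquad \sigma(x+Le_j)=\sigma(x)\quad(j\ge2).$$
The product $S^\pi_xS^{\bar\pi}_x$ extends to a twisted function $\sigma_*$ that is constant along every lifted MST bond. The domain wall consists of the bonds across which $\sigma_*$ changes sign. If there are $\Sigma$ of them on the torus, then, as in Ref. [3],
$$\Gamma=1-q_{\rm link}=2\Sigma/N_b,\qquad \mathbb E\,\Gamma\sim L^{d_{\rm s}-d},$$
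where $q_{\rm link}$ is the link overlap of the two states.

Write $|x|$ for the maximum norm, $\Lambda(x,r)=\{y:|y-x|\le r\}$, $\Lambda_r=\Lambda(0,r)$, and $k_j(x)=(1+|x|)^{j-d}$. Let $p_c$ be the bond percolation threshold of the infinite lattice. Our hypothesis is
$$c\,k_2(x)\le \mathbb P_{p_c}(0\leftrightarrow x)\le C\,k_2(x).\tag{MF}$$
It is a theorem for $\varrho=1$ and $d\ge11$ [10], and for every $d>6$ when $\varrho$ is large enough [11]. Reference [9] states its nearest-neighbor conclusions for all $d\ge7$. We know a proof of (MF) in that case only for $d\ge11$, so we keep it as an explicit hypothesis.

**Theorem.** *Let $d>6$ and assume (MF). There is a constant $C$ such that, for all $\gamma>0$,*
$$\limsup_{L\to\infty}\mathbb P(\Gamma\le\gamma)\le C\gamma^{1/51}.$$
*In particular, $\liminf_L\mathbb E\,\Gamma>0$ and $d_{\rm s}=d$.*

The exponent $1/51$ has no significance. Constants $c,C$ depend only on $d$, $\varrho$, and the constants in (MF). We write $a\lesssim b$ for $a\le Cb$. We often use the Harris and van den Berg-Kesten (BK) inequalities [12], and the elementary bounds
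$$k_i*k_j\lesssim k_{i+j}\quad(i+j<d),\qquad \sum_{x\in X}k_j(x)\lesssim|X|^{j/d}\quad(0<j<d).\tag{1}$$

## III. The greedy algorithm and invasion percolation

The *invasion* from $x$ starts with the set $\{x\}$ and repeatedly accepts the bond of smallest label leaving the current set. The accepted bonds form a tree rooted at $x$. On the torus they belong to the MST, so $\sigma_*$ is constant along the lifted invasion. On $\mathbb Z^d$ we write $I(x)$ for the set of all invaded sites, and $W_n$ for the first $n$ sites of $I(0)$.

By the *past* of an invaded site $z$ we mean the set of sites invaded before $z$, together with the labels of all bonds meeting that set. Given the past, the other labels remain independent and uniform. Tree paths from $z$ to its descendants use only these other bonds.

Each site also carries an independent uniform *mark* $\zeta_x$, used in Sec. IV. We extend torus variables periodically. An event determined within a cube of side less than $L$ then has the same probability as on $\mathbb Z^d$.

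### A. Known estimates

A path is *$p$-open* if its labels are at most $p$. The $p_c$-open clusters are called *critical*. Let $a_p(r)$ be the probability that a $p$-open path from $0$ leaves $\Lambda_r$. The following results hold under (MF) for $d>6$.

**(a)** For $0\le b\le p_c/2$ and $r\ge1$, we have $a_{p_c-b}(r)\lesssim r^{-2}e^{-cr\sqrt b}$. In particular, critical clusters are finite. (See Refs. [13,14] and Lemma 2.1 of Ref. [9].)

**(b)** If $p\le p_c+cr^{-2}$, sites $y,z$ are joined by a $p$-open path inside a given cube of radius $r$ with probability $\lesssim k_2(y-z)$ (Lemma 2.2 of Ref. [9]).

For a finite set $D\ni0$, the *weak-exit law* makes the labels of bonds leaving $D$ uniform on $[p_c,1]$ and keeps all labels independent.

**(c)** Under this law, the invasion from $0$ first leaves $D$ at $w$ with probability $\lesssim k_2(w)$, uniformly in $D$. Under the ordinary law,
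$$\mathbb P(z\in I(0))\lesssim k_4(z),\qquad \mathbb P(I(0)\cap I(z)\ne\emptyset)\lesssim k_6(z)\tag{2}$$
(Propositions 3.2 and 3.5 of Ref. [9]).

Let ${\rm Cap}(W)$ be the largest mass of a measure $\mu$ on $W$ with $k_2*\mu\le1$. Equation (5.1) of Ref. [9] gives ${\rm Cap}(W)\ge c|W|/\max_{y\in W}\sum_{z\in W}k_2(y-z)$. Applying it to the half of $W$ on which the sum is smallest yields
$${\rm Cap}(W)\ge c|W|^2\Big/\sum_{y,z\in W}k_2(y-z).\tag{3}$$

**(d)** Fix a nonempty $W\subset D$ and a sufficiently small $b>0$. Let $Z_W$ count the bonds from $W$ to sites that lie in $D^c$ or reach $D^c$ by a $(p_c+b/2)$-open path avoiding $W$. Under the weak-exit law, for integers $k\ge1$,
$$\mathbb P(Z_W<k)\le \exp\big[Cbk-cX_b({\rm Cap}\,W)\big],\qquad X_b(\kappa)=\frac{b^2\kappa}{1+b\kappa^{2/(d-2)}}$$
(Lemma 5.3 of Ref. [9]). The function $X_b$ is increasing and unbounded.

We also need the known bound
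$$a_{p_c+b}(r)\lesssim r^{-2}+b.\tag{4}$$
To obtain it, put $p=p_c+b$ and split a path at its first label above $p_c$. BK gives $a_p(r)\le a_{p_c}(r/3)+Cbr^2a_p(r/2)$ for $r\ge6\varrho$. Induction bounds $r^2a_p(r)$ as long as $br^2\le c$, and monotonicity covers larger $r$.

### B. Entering a set

Say that an event $E$ *seals* a finite set $B$ if it has three properties:

- It depends only on the marks in $B$ and the labels of bonds meeting $B$.
- It forces the labels of all bonds leaving $B$ to exceed $p_c$.
- It is preserved when those labels are raised.

**Lemma 1.** *Given an event $E$ that seals $B$, the probability that the invasion from $y$ meets $B$ no later than it leaves $\Lambda(y,r)$ is*
$$\lesssim\sum_{z\in B,\ |z-y|\le r+\varrho}k_2(z-y).$$
*The same holds on a large torus for $r\le L/10$.*

*Proof.* We may assume $y\notin B$. Put $D=\Lambda(y,r)\setminus B$. Until it exits, the invasion takes the sites of $D$ in an order that does not depend on the exit labels. The event that it exits into $B$ is therefore decreasing in the labels of bonds from $D$ to $B$, and increasing in the other exit labels.

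Condition the labels leaving $B$ to exceed $p_c$. By the Harris inequality, conditioning further on $E$ can only lower the probability of this event. Making the other exit labels uniform on $[p_c,1]$ can only raise it. Now apply (c). ∎

An *entrance* is the seed, or a site invaded through a label above $p_c$. The invasion absorbs critical clusters one at a time, each starting from an entrance. Given the past of an entrance, its critical cluster is stochastically smaller than an unconditioned one.

**Lemma 2.** *A site $z$ is an entrance of $I(0)$ with probability $\lesssim k_2(z)$. Hence $\Lambda_r$ contains $\lesssim r^2$ entrances on average.*

*Proof.* If $z\neq0$ is an entrance, every bond joining $z$ to an earlier site has label above $p_c$. Replace each label at $z$ that is at most $p_c$ by an independent uniform label on $[p_c,1]$. The invasion still reaches $z$, and the labels at $z$ are now conditioned to exceed $p_c$. Apply Lemma 1 with $B=\{z\}$ and let $r\to\infty$. ∎

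### C. The volume of the invasion

We need a lower bound on the volume invaded *before* the invasion leaves a cube. The proof follows the contact and capacity scheme of Ref. [9], and its path-length step is similar to arguments in Refs. [13,15]. We give it in full because we need this local form.

**Lemma 3.** *There is $c>0$ such that $\mathbb P(W_{\lceil cr^4\rceil}\subset\Lambda_r)\ge1/2$ for all large $r$.*

*Proof.* Use the weak-exit law in a cube $D$ so large that the invasion steps and local paths below stay away from its boundary. Let $\mathcal S_b$ consist of $D^c$ and the sites joined to it by $(p_c+b)$-open paths. After meeting $\mathcal S_b$, the invasion accepts only labels at most $p_c+b$ until it leaves $D$.

*Step 1: contact.* We claim that
$$\mathbb P\big(W_n\cap\mathcal S_b=\emptyset,\ {\rm Cap}(W_n)\ge\kappa\big)\lesssim e^{-cX_b(\kappa)}.\tag{5}$$
Given $W_n$, the labels that determine $Z_{W_n}$ have their original law. So (d) bounds the probability that ${\rm Cap}(W_n)\geq\kappa$ and $Z_{W_n}<k$.

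If $W_n$ misses $\mathcal S_b$, then $Z_{W_n}$ counts the bonds from $W_n$ to $\mathcal S_{b/2}$, and all their labels exceed $p_c+b$. Condition on $\mathcal S_{b/2}$ and on the labels inside its complement. This fixes the order of invasion within the complement. The labels of bonds leading to $\mathcal S_{b/2}$ remain independent and uniform on $[p_c+b/2,1]$. The first $k$ of them in that order all exceed $p_c+b$ with probability at most $(1-b/2)^k$. Taking $k=\lceil c'X_b(\kappa)/b\rceil$ with $c'$ small proves (5).

*Step 2: energy.* Put $p=p_c+2b$. Divide the invasion into *blocks*, starting a new block whenever a label above $p$ is accepted. Each block is a $p$-open subtree descending from its first site. Let $\mathcal E_j$ be the sum of $k_j(u-v)$ over pairs $u,v\in W_n$ in the same block. We claim that, for small $b$,
$$\mathbb E\,\mathcal E_2\lesssim n+n^2b^{(d-2)/2}.\tag{6}$$

Two sites in the same critical cluster are joined to their last common ancestor by disjoint $p_c$-open paths. Condition on the past of that ancestor and use BK. Such pairs contribute $\lesssim n\,(k_2*k_2*k_2)(0)\lesssim n$.

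For any other pair, the later critical cluster is entered through a directed bond $e=(v,z)$ with $U_e\in(p_c,p]$. Given the past of $z$, the expected interaction of this cluster with an earlier site $u$ is $\lesssim k_4(u-v)$.

Run the invasion with $U_e$ set to $1$, and let $Y_e$ be the sum of $k_4(u-v)$ over the sites $u\in W_n$ in the block of $v$. Set $Y_e=0$ unless $v\in W_n$ and $v$ precedes $z$. Then $Y_e$ is independent of $U_e$. The true invasion gives the same sum whenever $U_e>p$, so $\sum_e\mathbb E Y_e\lesssim\mathbb E\,\mathcal E_4$. When $U_e\in(p_c,p]$, which has probability $2b$, the two invasions agree until $e$ is accepted. Therefore
$$\mathbb E\,\mathcal E_2\le Cn+Cb\,\mathbb E\,\mathcal E_4 .$$
Insert $k_4\le\xi^2k_2+\xi^{4-d}$ with $\xi^2=1/(2Cb)$. This gives (6).

*Step 3: iteration.* Fix a large $K$, let $b_0$ be small, and define
$$b_j=2^jb_0,\qquad K_j=2^{j/10}K,\qquad n_j=\lceil K_jb_j^{-2}\rceil,\qquad r_j=K_j^3b_j^{-1/2}.$$
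Let $G_j$ be the event that $W_{n_j}$ meets $\mathcal S_{b_j}$ and lies in $\Lambda_{r_j}$. Let $J$ be the first index with $b_J\ge1/K$.

As $b_0\to0$ we have $K_J\to\infty$, so eventually $\varrho n_J\le r_J$. Also ${\rm Cap}(W_n)\ge cn^{1-2/d}$ by (1) and (3). Hence (5) gives $\mathbb P(G_J)\to1$.

Now let $j<J$, and abbreviate $b=b_j$, $n=n_j$, $m=\min(K_j,b^{-1/2})$. On $G_{j+1}$, the sites of $W_n\setminus W_{n_{j+1}}$ lie in one block. There are at least $n/2$ of them, and the block starts at an entrance $u\in\Lambda_{r_{j+1}}$.

By (6) and $d\ge7$, we have $\mathcal E_2\le n^2b^2m^{-1/2}$ except with probability $Cm^{-1/2}$. In that case (3) gives ${\rm Cap}(W_n)\ge \kappa=cm^{1/2}b^{-2}$, and $X_b(\kappa)\ge cm^{1/2}$. By (5), the probability that $G_{j+1}$ holds but $W_n$ misses $\mathcal S_b$ is $\lesssim m^{-1/2}$.

It remains to bound the radius. Call $z\in W_n$ *long* if a $p$-open path from $z$, avoiding earlier sites, leaves $\Lambda(z,b^{-1/2})$. By (4), the expected number of long sites is $\lesssim nb$. So there are at most $K_j^2/b$ of them, except with probability $C/K_j$.

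Suppose that this bound and $G_{j+1}$ hold, but some $w\in W_n$ lies outside $\Lambda_{r_j}$. Then $|w-u|>r_j/8$. Every site on the tree path from $u$ to $w$ is long until the path first comes within distance $b^{-1/2}$ of $w$. Hence a $p$-open path of at most $K_j^2/b$ bonds runs from $u$ out of $\Lambda(u,r_j/10)$, avoiding the sites invaded before $u$.

Thin the open bonds from density $p$ to density $p_c-b$. Given the past of $u$, this shows that the probability of such a path is at most
$$\Big(\frac{p}{p_c-b}\Big)^{K_j^2/b}a_{p_c-b}(r_j/10)\lesssim r_j^{-2}e^{CK_j^2-cK_j^3}.$$
Summing over entrances with Lemma 2 cancels the factor $r_j^{-2}$.

Altogether, $\mathbb P(G_{j+1}\setminus G_j)\lesssim K_j^{-1/2}+b_j^{1/4}$. The sum over $j<J$ is $\lesssim K^{-1/4}$. Fix $K$ large enough that $\mathbb P(G_0)\ge1/2$ for all small $b_0$. Since $n_0\ge K^{-11}r_0^4$, the lemma follows. ∎

## IV. Roots and resampling

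### A. Roots

Fix a large scale $r$, with $r\le L/10$ on the torus. Put
$$q(z)=(1+r-|z|)^{-4}\quad(|z|\le r),\qquad q(z)=1\quad(|z|>r).$$
A site $z$ is a *sink for $x$* if $\zeta_z\le q(z-x)$. It is a *ghost* if $\zeta_z\le q(0)$, so a ghost is a sink for every $x$. Ghosts are a standard device in percolation [16].

Stop the invasion from $x$ at its first sink. If that sink is a ghost $z$, call $x$ *rooted* and set $o_r(x)=z$. Otherwise set $o_r(x)=\dagger$. On the torus, a rooted site satisfies $\sigma_*(x)=\sigma_*(o_r(x))$.

Let $A(x)$ be the set invaded up to and including the sink, and let $\bar A(x)$ be the union of the critical clusters meeting $A(x)$. On $\mathbb Z^d$ we have $\bar A(x)\subset I(x)$. Any event that specifies $o_r(x)$ and $\bar A(x)$, for finitely many $x$, seals the union of these sets.

Write $G(z)=\mathbb P(z\in A(0))$. Reaching $z$ is independent of $\zeta_z$, so
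$$\sum_zG(z)q(z)=1,\qquad \mathbb P(o_r(0)=z)=G(z)q(0).\tag{7}$$
For $1/r\le\varepsilon\le1$, call $z$ *$\varepsilon$-large* if its critical cluster leaves $\Lambda(z,\varepsilon r)$.

**Lemma 4.** *The probability $\phi_r$ of being rooted is at least $c$. The probability of having a root that is not $\varepsilon$-large is $\lesssim\varepsilon^2$. The density of $\varepsilon$-large ghosts is $\lesssim\varepsilon^{-2}r^{-6}$.*

*Proof.* By (7), $\phi_r=q(0)\,\mathbb E|A(0)|$. On $\Lambda_{r/2}$ we have $q\le16q(0)$, so Lemma 3 gives $\mathbb E|A(0)|\ge cr^4$.

A site that is not $\varepsilon$-large is within distance $\varepsilon r$ of the entrance of its cluster. By Lemma 2 and (MF), the expected number of such sites in $I(0)\cap\Lambda_{r+\varrho}$ is $\lesssim r^2(\varepsilon r)^2$. Multiplying by $q(0)$ gives the second claim. The third follows from (a). ∎

### B. The path to the sink

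Let $\mathcal P_r(x)$ be the path in the invasion tree from $x$ to its first sink. The invasion has about $r^4$ sites, but this path is much shorter.

**Lemma 5.** *We have $\mathbb E|\mathcal P_r(0)|\lesssim r^2$. For $|z|\le r/2$ we have $\mathbb P(z\in\mathcal P_r(0))\lesssim k_2(z)$.*

*Proof.* It suffices to show that
$$\mathbb P(z\in\mathcal P_r(0))\lesssim G(z)\sqrt{q(z)}+k_2(z).\tag{8}$$
Indeed, (7) gives $\sum G\sqrt q\le q(0)^{-1/2}$, the path lies in $\Lambda_{r+\varrho}$, and $G\lesssim k_4$ by (2). Equation (8) is trivial if $z=0$ or $|z|>r$.

Suppose $z$ is reached. Condition on its past and on the marks of the set $W$ of earlier sites. Let $\lambda$ be the least level at which $W$ is joined to a sink by a path avoiding $z$. Every label accepted later is at most $\lambda$. Thus, if $z\in\mathcal P_r(0)$, a $\lambda$-open path avoiding $W$ joins $z$ to a sink.

Let $F_b$ be the event that such a path exists at level $p_c+b$. Then
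$$\mathbb P(F_b\mid\text{past})\lesssim\sqrt{q(z)}+b.$$
To see this, take the cube about $z$ of radius $\min\{\tfrac12q(z)^{-1/4},cb^{-1/2}\}$. Bound the probability of leaving it by (4), and the probability of meeting a sink inside it by (b). If the radius is below one, the bound is trivial.

The event $F_{2b}$ is decreasing in the remaining labels and marks, while $\{\lambda>p_c+b\}$ is increasing. Apply the Harris inequality and sum over $b=2^j\sqrt{q(z)}$, $j\ge0$. This gives
$$\mathbb P(z\in\mathcal P_r(0))\lesssim G(z)\sqrt{q(z)}+\mathbb E\big[(\lambda-p_c)_+;\ z\in A(0)\big].$$

To bound the last term, run the stopped invasion on the lattice with $z$ deleted. For a neighbor $v$ of $z$, let $m(v)$ be the largest label accepted after $v$ is invaded, or $0$ if there is none. If the true invasion enters $z$ from $v$, then $m(v)\ge\lambda$.

Now restore $z$ with independent labels uniform on $[p_c,1]$. If $U_{vz}<m(v)$, the invasion enters $z$ before stopping. Lemma 1 with $B=\{z\}$ therefore gives $\mathbb E(m(v)-p_c)_+\lesssim k_2(z)$. Summing over $v$ proves (8). ∎

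### C. Resampling

Define
$$\chi_r(z)=\mathbb P(z\in\mathcal P_r(0))+k_2(z)\mathbf 1\{|z|\le r+\varrho\}.$$
By Lemma 5, $\sum_z\chi_r(z)\lesssim r^2$ and $\chi_r\lesssim k_2$ on $\Lambda_{r/2}$.

Let $E$ seal $B$, and let $\omega$ be an unconditioned sample of labels and marks. Form $\tilde\omega$ by replacing the marks in $B$, and the labels of bonds meeting $B$, with an independent sample conditioned on $E$. Then $\tilde\omega$ has law $\mathbb P(\cdot\mid E)$. Tildes will denote quantities computed in $\tilde\omega$.

**Lemma 6.** *On $\mathbb Z^d$ or on the torus,*
$$\mathbb P\big(o_r(y)\ne\tilde o_r(y)\big)\lesssim\sum_{z\in B}\chi_r(z-y).$$

*Proof.* Contract all sinks for $y$ to one vertex. The path $\mathcal P_r(y)$ is the MST path from $y$ to that vertex. If it avoids $B$, it is also the corresponding path in the graph with $B$ deleted, because deletion preserves the surviving MST bonds. That graph is the same in $\omega$ and $\tilde\omega$. So the outcomes agree unless one of the two paths meets $B$. Use a union bound in $\omega$ and Lemma 1 in $\tilde\omega$. ∎

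**Corollary 7.** *If $1\le\ell\le r/8$, the fraction of rooted sites in $\Lambda_\ell$ has variance $\lesssim\ell^{6-d}$.*

*Proof.* The events are local, so we work on $\mathbb Z^d$. Decompose the event that $y$ is rooted according to $\bar A(y)$, and apply Lemma 6 at $y'$. By (2), the covariance of the two indicators is at most $C\sum_zk_4(z-y)\chi_r(z-y')$. The terms with $|z-y'|\le r/2$ contribute $\lesssim k_6(y-y')$, and the others contribute $\lesssim r^{6-d}$. Average over $y,y'\in\Lambda_\ell$. ∎

## V. Results for the interface

The idea of the proof is as follows. If the wall were sparse, $\sigma_*$ would be almost constant on small windows. It is also constant on trees, which connect distant windows. If those trees were independent of the sign pattern, the pattern would have to be almost constant around the whole torus. That is impossible for a twisted function.

We do not know that $\sigma_*$ has this independence. We replace it by a sample from an auxiliary Gibbs measure that hardly changes when a few trees are resampled. This device is the exponential mechanism from the theory of differential privacy, used here as in Ref. [17] to turn stability into approximate independence.

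Fix a small $\delta>0$ and choose the parameters in Table I. From now on $L$ is large in terms of $\delta$, and constants depend on neither.

**Table I.** Parameters of the proof.

| Large scale | Small scale | Window radius | Inverse temperature | Energy threshold |
|---|---|---|---|---|
| $R=L/10$ | $s=\delta R$ | $\ell=\lceil\delta^{-3}\rceil$ | $\beta=\delta^{-8/3}$ | $h=\delta^{5/4}$ |

### A. Links at the small scale

In this subsection, roots and the sets $\bar A$ refer to scale $s$. Put
$$\Psi_B(x)=\frac1{|\Lambda_\ell|}\sum_{y\in\Lambda(x,\ell)}\sum_{z\in B}k_2(z-y).$$
Call a rooted site $x$ *regular* if
$$\bar A(x)\subset\Lambda(x,Ms),\qquad|\bar A(x)|\le M^5s^4,\qquad\Psi_{\bar A(x)}(x)\le\ell^{-1/2},$$
where $M$ is a constant chosen below. Two regular sites $x,x'$ are *linked* if they have the same root and
$$\Psi_{\bar A(x)}(x')\le\ell^{-1/2},\qquad\Psi_{\bar A(x')}(x)\le\ell^{-1/2}.$$
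For small $\delta$ these are local events. Let $w(u)$ be the probability that $0$ and $u$ are linked; it vanishes for $|u|>3s$. Let $N(x)$ be the number of sites linked to $x$.

**Lemma 8.** *For a suitable constant $M$ and all small $\delta$,*
$$w(u)\lesssim k_6(u),\qquad \sum_uw(u)\ge cs^6,\qquad \mathbb E\,N(0)^{10}\lesssim s^{60}.$$

*Proof.* The first bound follows from (2).

For the second, note that the first regularity condition fails with probability $\lesssim M^{-2}$, by Lemma 2 and (a). By (2), the first holds and the second fails with probability $\lesssim M^{-1}$. The third fails with probability $\lesssim\ell^{6-d}\ell^{1/2}\le\ell^{-1/2}$, by (1), (2), and Markov's inequality.

By Lemma 4 we can therefore fix $M$ and $\varepsilon_0$ so that a site is regular with an $\varepsilon_0$-large root with probability at least $c$. The expected number of possible roots of this kind on the torus is $\lesssim Vs^{-6}$. By Cauchy-Schwarz, the expected number of pairs of regular sites with a common root is at least $cVs^6$.

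We must discard the pairs that fail the two remaining conditions. If $\Psi_B>\ell^{-1/2}$ on a set $X$, then (1) gives $\ell^{-1/2}|X|\lesssim|B||X|^{2/d}$. Hence a regular site has at most $C(\ell^{1/2}s^4)^{d/(d-2)}$ partners that fail the condition involving its own set $\bar A$. This is $o(s^6)$ because $d>6$, and the second bound follows.

For the third, consider the event that $0,x_1,\dots,x_{j-1}$ are regular with a common root and that their sets $\bar A$ have union $B$. This event seals $B$, and $|B|\le jM^5s^4$. Any further site with the same root has a stopped invasion that meets $B$. By Lemma 1, the conditional expected number of such sites is $\lesssim|B|s^2\lesssim s^6$. Iterate for $j=1,\dots,10$. ∎

### B. A stable substitute for the ground-state overlap

Let $\eta$ be a twisted function with values $\pm1$. Define
$$f_\eta(x)=\frac1{\phi_R|\Lambda_\ell|}\sum_{y\in\Lambda(x,\ell)}\eta(o_R(y)),\qquad\eta(\dagger)=0 .$$
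The field $f_\eta$ is twisted and satisfies $|f_\eta|\le C$.

Call a twisted function $\psi$ with values $\pm1$ *admissible* if $\psi(x)=\psi(x')$ whenever $x$ and $x'$ have a common root at scale $s$. The function $\sigma_*$ is admissible. Define
$$\mathcal H(\eta)=\min_{\psi\ \rm admissible}\ \sum_{x\in\mathbb T}|f_\eta(x)-\psi(x)| .$$
Let $\langle\cdot\rangle$ be the average over $\eta$ with weight $e^{-\beta\mathcal H(\eta)/R^6}$. Its free energy per site is
$$F=-\frac{R^6}{\beta V}\ln\Big(2^{-V}\sum_\eta e^{-\beta\mathcal H(\eta)/R^6}\Big).$$
Relative entropy is nonnegative, so $\langle\mathcal H\rangle\le VF$.

**Lemma 9.** *There is a random variable $Y\ge0$ with $\mathbb EY\lesssim\delta^{4/3}$ such that $F\le C\ell\,\Gamma+Y$.*

*Proof.* Put $\varepsilon=\delta^{2/3}$, and let $\mathcal W\subset\mathbb T$ be the set of $\varepsilon$-large ghosts at scale $R$. A fraction $2^{-|\mathcal W|}$ of all $\eta$ agree with $\sigma_*$ on $\mathcal W$. For any such $\eta$, take $\psi=\sigma_*$. Then $\mathcal H(\eta)/V$ is bounded by the sum of three terms, none of which depends on $\eta$.

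1. Sites rooted outside $\mathcal W$ contribute at most $C$ times their density. By Lemma 4, the mean of this term is $\lesssim\varepsilon^2$.
2. Pairs with $y\in\Lambda(x,\ell)$ and $\sigma_*(y)\neq\sigma_*(x)$ contribute $\lesssim\ell\,\Gamma$. This follows by joining $x$ to $y$ with at most $d\ell$ unit steps, one of which crosses the wall.
3. Deviations of the rooted fraction in a window from $\phi_R$ give a term of mean $\lesssim\ell^{-1/2}$, by Corollary 7.

Restricting the partition sum to these $\eta$ adds $R^6|\mathcal W|\ln2/(\beta V)$ to the bound on $F$. By Lemma 4, the mean of this term is $\lesssim\beta^{-1}\varepsilon^{-2}=\delta^{4/3}$. ∎

Thus a sparse wall forces $F$ to be small. We now show that a small $F$ is unlikely. Define
$$\Theta=\min\{1,(2-F/h)_+\},\qquad \Delta(u)=\mathbb E\big[\Theta\,\langle|f_\eta(0)-f_\eta(u)|\rangle\big].$$
Translation invariance gives $\Delta(-u)=\Delta(u)$ and $\Delta(u+v)\le\Delta(u)+\Delta(v)$. Since $f_\eta$ is an average over a window, $\Delta(e_1)\lesssim1/\ell$.

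Where $\Theta>0$ we have $\langle\mathcal H\rangle\le2hV$, so the spatial average of $\langle|f_\eta|\rangle$ is at least $1-2h$. Because $f_\eta$ is twisted,
$$\Delta(Le_1)=2\,\mathbb E\big[\Theta\langle|f_\eta(0)|\rangle\big]\ge\mathbb E\,\Theta\ge\mathbb P(F\le h).\tag{9}$$

### C. From linked pairs to arbitrary pairs

**Lemma 10.** *We have $\sum_uw(u)\Delta(u)\lesssim s^6\delta^{9/8}$.*

*Proof.* Let $E_u$ be the event that $0$ and $u$ are linked, and set
$$Q=\sum_u\mathbb E\big[\mathbf 1_{E_u}\Theta\,\langle|f_\eta(0)-f_\eta(u)|\rangle\big].$$

We first bound $Q$ from above. A minimizer $\psi$ in $\mathcal H(\eta)$ takes equal values at linked sites. Averaging over translations and using Hölder's inequality with Lemma 8 gives
$$Q\le\frac2V\,\mathbb E\Big[\Theta\Big\langle\sum_{x\in\mathbb T}N(x)|f_\eta(x)-\psi(x)|\Big\rangle\Big]\lesssim s^6h^{9/10}=s^6\delta^{9/8}.\tag{10}$$

For the lower bound, decompose $E_u$ into events $E_{u,B}$ according to $B=\bar A(0)\cup\bar A(u)$. Each $E_{u,B}$ seals $B$, and $|B|\lesssim s^4$. Construct $\omega$ and $\tilde\omega$ for this event as in Sec. IV C.

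Let $n$ be the number of torus sites whose outcome at scale $s$ or $R$ differs between the two samples. By Lemma 6,
$$\mathbb E\,n\lesssim|B|R^2\lesssim\delta^4R^6 .$$
For every $\eta$ we have $\sum_x|f_\eta(x)-\tilde f_\eta(x)|\lesssim n$. An admissible $\psi$ for one sample becomes admissible for the other after changing it at no more than $n$ sites: keep the sign attached to each root, and give each rerouted site the sign of its new root. Therefore $\sup_\eta|\mathcal H-\tilde{\mathcal H}|\lesssim n$.

By Markov's inequality, $\sup_\eta|\mathcal H-\tilde{\mathcal H}|\le R^6/\beta$ except with probability $C\beta\delta^4=C\delta^{4/3}$. When this bound holds, the Gibbs probability of each $\eta$ in $\tilde\omega$ is at least $e^{-2}$ times its probability in $\omega$. Moreover,
$$|\Theta-\tilde\Theta|\le\frac{R^6}{\beta hV}\longrightarrow0\qquad(L\to\infty),$$
again because $d>6$.

We also need the field to be stable at the two sites $x=0,u$. For small $\delta$, all of $B$ lies within distance $R/2$ of every site in their windows. Lemma 6 and the definition of a link give
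$$\mathbb E\sup_\eta|f_\eta(x)-\tilde f_\eta(x)|\lesssim\Psi_B(x)\le2\ell^{-1/2}\le2\delta^{3/2}.$$

The sample $\omega$ is unconditioned, and $f_\eta$ is bounded. Combining the three estimates, we obtain
$$\mathbb E\big[\Theta\,\langle|f_\eta(0)-f_\eta(u)|\rangle\ \big|\ E_{u,B}\big]\ge e^{-2}\Delta(u)-C\delta^{4/3}.$$
Multiply by $\mathbb P(E_{u,B})$ and sum over $u$ and $B$. Since $\sum_uw(u)\lesssim s^6$, comparison with (10) proves the lemma. ∎

### D. Proof of the theorem

Let $\mathcal U$ be the set of $u\in\Lambda_{3s}$ with $\Delta(u)\le C_1\delta^{9/8}$. For a large enough constant $C_1$, Lemmas 8 and 10 give $\sum_{u\in\mathcal U}w(u)\ge cs^6$. Since $w\lesssim k_6$, Eq. (1) implies $|\mathcal U|\ge cs^d$.

Choose a constant integer $\nu$ with $(\nu+1)|\mathcal U|>|\Lambda_{4s}|$. For any integer $1\le t\le s/\nu$, the translates $\mathcal U+jte_1$, $0\le j\le\nu$, lie in $\Lambda_{4s}$, so two of them intersect. Hence $jte_1$ is a difference of two elements of $\mathcal U$ for some $1\le j\le\nu$. Subadditivity then gives
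$$\Delta(\nu!\,te_1)\lesssim\delta^{9/8}\qquad(1\le t\le s/\nu).$$

We can write $L$ as a sum of at most $C/\delta$ numbers of the form $\nu!\,t$, plus a remainder smaller than $\nu!$. By (9),
$$\mathbb P(F\le h)\le\Delta(Le_1)\lesssim\delta^{-1}\delta^{9/8}+\ell^{-1}\lesssim\delta^{1/8}.$$

Finally, put $\gamma=c\delta^{17/4}$ with $c$ small enough that the term $C\ell\,\Gamma$ in Lemma 9 is at most $h/2$ when $\Gamma\le\gamma$. For all large $L$,
$$\mathbb P(\Gamma\le\gamma)\le\mathbb P(F\le h)+\mathbb P(Y>h/2)\lesssim\delta^{1/8}+\delta^{1/12}\lesssim\gamma^{1/51}.$$
This proves the theorem for small $\gamma$. Enlarging $C$ covers the remaining values. ∎

## VI. Discussion

Under (MF), the periodic and antiperiodic greedy states differ on a positive fraction of all bonds in every dimension above six. This establishes, for the GA, the high-dimensional behavior that Ref. [3] inferred from small systems. It is also stronger than the equality $d_{\rm s}=d$, which would still allow the wall density to vanish logarithmically.

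There is a simple converse. Take $\varrho=1$, and let $\rho_d$ be the probability that the invasions from two neighboring sites of $\mathbb Z^d$ never meet. If they do meet, they meet within a finite cube, and on a large torus the bond between the two sites is then outside the wall. Hence
$$\limsup_{L\to\infty}\mathbb E\,\Gamma\le2\rho_d .$$
A wall of positive density therefore requires a disconnected forest. In two dimensions $\rho_2=0$ [18], and the density vanishes. Above six dimensions we expect the winding parity of long loops to become unbiased, which would give $\mathbb E\,\Gamma\to\rho_d$. We have not proved this limit.

The theorem does not cover $3\le d\le6$. In particular, it does not decide whether the wall density in exactly six dimensions tends to a constant or decays slowly. It also concerns only the GA and the highly disordered model. It says nothing about the strong-disorder renormalization group, about exact ground states with Gaussian couplings, or about the energy of the wall, and so it does not by itself establish replica symmetry breaking.
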